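# An elementary proof of the Monard–Zou trace theorems for Keldysh operators on the disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monard and Zou found the sharp trace spaces and Green identities for a family of degenerate elliptic operators $L_\gamma$ on the disk. We give a short proof of all their main theorems. It rests on one pointwise bound for the separated solutions of $L_\gamma u=0$, and this bound follows from monotonicity. The proof uses no Zernike polynomials, special functions or trace inequalities. The logarithmic trace space at $\gamma=0$ comes from the same bound, through the harmonic series.

## 1. The theorem

### Setting

Let $\mathbb D$ be the closed unit disk, with polar coordinates $(\rho,\omega)$. For $\gamma\in\mathbb R$ put $x=1-\rho^2$, $\beta=\rho x^{\gamma+1}$, and

$$
\begin{aligned}
L=L_\gamma&=-\rho^{-1}x^{-\gamma}\partial_\rho(\beta\,\partial_\rho)-\rho^{-2}\partial_\omega^2+(1+\gamma)^2\\
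&=-x\Delta+2(1+\gamma)\rho\partial_\rho-\partial_\omega^2+(1+\gamma)^2 .
\end{aligned}\tag{1}
$$

We work in $\mathcal H=L^2(\mathbb D,d\nu)$, where $d\nu=x^\gamma\rho\,d\rho\,d\omega=\frac12x^\gamma dx\,d\omega$. Its inner product $(\cdot,\cdot)$ is linear in the first entry. Let $C_c^\infty$ denote the test functions on the open disk. For $f\in C_c^\infty$,

$$
(Lf,f)=E(f):=\int_{\mathbb D}\Big(x|\partial_\rho f|^2+\rho^{-2}|\partial_\omega f|^2+(1+\gamma)^2|f|^2\Big)d\nu .
$$

Let $L_{\min}$ be the closure of $L|_{C_c^\infty}$. Starting from smooth functions that vanish to infinite order on the circle, as in [MZ], gives the same closure: cut them off at $x=\varepsilon$.

Let $L_{\max}=L_{\min}^*$, with domain $\mathcal D_{\max}=\{f\in\mathcal H:Lf\in\mathcal H\}$, and put $\mathcal N_\lambda=\ker(L_{\max}-\lambda)$. Let $L_D$ be the Friedrichs extension, with domain $\mathcal D$ (called $\widetilde H_D^{2,\gamma}$ in [MZ]). Both domains carry the graph norm.

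**Traces.** Now let $|\gamma|<1$, and fix $c_0>3$. The table defines a function $\phi$ and a space $\mathcal A$. In it, $f_1,f_2$ range over $C^\infty(\mathbb D)$.

| | $\phi$ | $f\in\mathcal A$ |
|---|---|---|
| $\gamma<0$ | $1$ | $f_1+x^{-\gamma}f_2$ |
| $\gamma=0$ | $\log\frac{x}{1-x}-c_0$ | $f_1\log x+f_2$ |
| $\gamma>0$ | $-\gamma\sum_{k\ge0}\frac{x^{k-\gamma}}{k-\gamma}$ | $x^{-\gamma}f_1+f_2$ |

In each case $\beta\,\partial_\rho\phi$ is constant. With $W(f,g)=\beta(f\partial_\rho g-g\partial_\rho f)$, the traces of $f\in\mathcal A$ are

$$
\tau^Df=\lim_{\rho\to1}f/\phi,\qquad \tau^Nf=\lim_{\rho\to1}W(f,\phi).
$$

Substitution shows that these limits are uniform in $\omega$ and that

$$
\tau^Df=f_1|_{\mathbb S^1},\qquad
\tau^Nf=\begin{cases}2|\gamma|\,f_2|_{\mathbb S^1},&\gamma\ne0,\\ -2(f_2+c_0f_1)|_{\mathbb S^1},&\gamma=0.\end{cases}\tag{2}
$$

**The regularized energy.** Choose $b\in(0,1)$ so that $\phi\neq0$ for $b\le\rho<1$. Put $r=\partial_\rho\phi/\phi$ and $Nf=\partial_\rho f-rf$. For $f,g\in\mathcal A$ define

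$$
\begin{aligned}
\mathfrak t[f,g]={}&\int_{\rho>b}x\,Nf\,\overline{Ng}\,d\nu+\int_{\rho<b}x\,\partial_\rho f\,\overline{\partial_\rho g}\,d\nu-\int_{\rho=b}\beta r f\bar g\,d\omega\\
&+(\rho^{-1}\partial_\omega f,\rho^{-1}\partial_\omega g)+(1+\gamma)^2(f,g).
\end{aligned}\tag{3}
$$

**Boundary spaces.** Write $h=\sum_{m\in\mathbb Z}h_me_m$, where $e_m=(2\pi)^{-1/2}e^{im\omega}$. Put $\langle m\rangle=(1+m^2)^{1/2}$ and

$$
w_m=\langle m\rangle^{2|\gamma|}\quad(\gamma\ne0),\qquad w_m=1+\log\langle m\rangle\quad(\gamma=0).
$$

The spaces $H^s$, $H_{(\gamma)}$ and $H_{(\gamma)}'$ have squared norms $\sum\langle m\rangle^{2s}|h_m|^2$, $\sum w_m|h_m|^2$ and $\sum w_m^{-1}|h_m|^2$. All dualities are written $\langle h,k\rangle=\sum h_m\bar k_m$.

### Statement

**Theorem.** **(A)** If $|\gamma|\ge1$, then $L_{\min}$ is self-adjoint.

In (B)–(D), let $|\gamma|<1$ and let $\lambda$ lie in the resolvent set of $L_D$.

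**(B)** The form $\mathfrak t$ is positive definite, and the completion $\widetilde H^1$ of $(\mathcal A,\mathfrak t)$ embeds in $\mathcal H$. Give $W^2=\widetilde H^1\cap\mathcal D_{\max}$ the squared norm $\mathfrak t[f,f]+\|Lf\|^2$. The traces extend uniquely to bounded surjections

$$
\tau^D:\widetilde H^1\to H_{(\gamma)},\qquad \tau^N:W^2\to H_{(\gamma)}'.
$$

For $f\in W^2$ and $g\in\widetilde H^1$,

$$
(Lf,g)=\mathfrak t[f,g]+\langle\tau^Nf,\tau^Dg\rangle.\tag{G1}
$$

For $f,g\in W^2$,

$$
(Lf,g)-(f,Lg)=\langle\tau^Nf,\tau^Dg\rangle-\langle\tau^Df,\tau^Ng\rangle.\tag{G2}
$$

**(C)** The traces extend uniquely, from $\mathcal A\cap\mathcal D$ and $\mathcal A$ respectively, to bounded surjections

$$
\tau^N:\mathcal D\to H^{1-|\gamma|},\qquad\tau^D:\mathcal D_{\max}\to H^{|\gamma|-1}.
$$

We have $\mathcal D_{\max}=\mathcal D\dotplus\mathcal N_\lambda$. For $f,g\in\mathcal D_{\max}$, let $f=f_D+f_\lambda$ and $g=g_D+g_{\bar\lambda}$ be their decompositions at $\lambda$ and $\bar\lambda$. Then

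$$
(Lf,g)-(f,Lg)=\langle\tau^Nf_D,\tau^Dg\rangle-\langle\tau^Df,\tau^Ng_D\rangle.\tag{G3}
$$

**(D)** There is a bounded operator $\Lambda(\lambda):H_{(\gamma)}\to H_{(\gamma)}'$ with $\Lambda(\lambda)\tau^Df=\tau^Nf$ for all $f\in W^2\cap\mathcal N_\lambda$.

### Previous work and what is new

The theorem is due to Monard and Zou [MZ]. Parts (B) and (C) are their two main theorems, numbered 5 and 8 in the arXiv version. Parts (A) and (D) are their Theorems 3 and 6.

Theirs is the only proof I know. It uses:

- the generalized Zernike eigenbasis and its exact norms, from [MMZ] and [W];
- density theorems, proved with cutoff estimates and Zernike series;
- two families of one-dimensional trace inequalities, one with logarithmic weights;
- three explicit extension operators, each estimated separately;
- uniform estimates for sums of Gamma quotients, followed by two duality arguments.

**The contribution of this paper is a proof that needs none of these.** Their place is taken by Proposition 3, whose proof uses only one-variable calculus. It gives all four trace maps at once, including surjectivity.

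The statement above also differs from [MZ] in three small ways. It includes surjectivity of $\tau^N$ in (B). It allows $c_0>3$, where [MZ] assumes $c_0>\log(e^4-1)\approx3.98$. Finally, it decomposes $g$ at $\bar\lambda$ in (G3). This changes nothing for real $\lambda$, and is necessary for non-real $\lambda$, as $f=g\in\mathcal N_\lambda$ shows.

An auxiliary proposition in [MZ] treats $\tau^N$ on the domains of other powers of $L_D$. Their main theorems do not need those cases, and I do not treat them.

Several ideas used below are known. The symmetry $\gamma\mapsto-\gamma$ and the integration by parts in Lemma 1 are as in [MZ], and are reproved here. Splitting operator and form domains along $\ker L_{\max}$ goes back to Kreĭn, Vishik and Birman; see [G] and [Pt]. That norms of defect solutions determine the trace space of a direct sum appears in [KM], [MN] and [Po]. No theorem from these papers is invoked.

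### Textbook facts used

1. **Friedrichs extension** [RS, §X.3]. Suppose $L\ge1$ on $C_c^\infty$, and let $(V,\alpha)$ be the completion of $C_c^\infty$ for the inner product $\alpha(f,g)=(Lf,g)$. Then $V$ embeds in $\mathcal H$, $\mathcal D=V\cap\mathcal D_{\max}$, and $L_D\ge1$. Moreover $(Lf,g)=\alpha(f,g)$ for $f\in\mathcal D$ and $g\in V$.
2. **Interior elliptic regularity.** Distributional solutions of $Lf=0$ are smooth in the open disk.
3. **Frobenius' theorem** [CL, Ch. 4]. Suppose a second-order linear ODE has a regular singular point at $x=0$ with exponents $0$ and $-\gamma$. Near $0$, every solution has the form $x^{-\gamma}A+B$ if $0<\gamma<1$, and $A\log x+B$ if $\gamma=0$, with $A,B$ analytic.

Constants implicit in $\lesssim$ and $\asymp$ never depend on the Fourier index $m$.

## 2. Preliminaries

The product rule applied to (1) gives

$$
L_\gamma(x^{-\gamma}f)=x^{-\gamma}L_{-\gamma}f,\qquad
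L_0(f\log x)=(L_0f)\log x+4(\rho\partial_\rho f+f).\tag{4}
$$

For $|\gamma|<1$ it follows that $L\mathcal A\subset\mathcal A\subset\mathcal H$. Hence $\mathcal A\subset\mathcal D_{\max}$.

**Lemma 1.** Let $|\gamma|<1$ and $f,g\in\mathcal A$. Then (3) is finite and independent of $b$, and (G1) and (G2) hold.

*Proof.* We have $x\,d\nu=\beta\,d\rho\,d\omega$ and $\beta Nf=-W(f,\phi)/\phi$. Near the boundary, $W(f,\phi)$ is bounded, and $1/(\beta\phi^2)$ is comparable to $x^{|\gamma|-1}$, or to $1/(x\log^2x)$ if $\gamma=0$. So the first integral in (3) converges. The other terms are finite because $f,g$ are smooth in the open disk and $\partial_\omega\mathcal A\subset\mathcal A\subset\mathcal H$.

Since $\beta\,\partial_\rho\phi$ is constant, $\partial_\rho(\beta r)=-\beta r^2$. Therefore

$$
\beta\,Nf\,\overline{Ng}=\beta\,\partial_\rho f\,\overline{\partial_\rho g}-\partial_\rho(\beta rf\bar g),
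$$

so the derivative of (3) in $b$ is zero. Integrating by parts on $\{\rho<b\}$ gives

$$
\mathfrak t[f,g]=\int_{\rho<b}(Lf)\,\bar g\,d\nu-\int_{\rho=b}W(f,\phi)\,\frac{\bar g}{\phi}\,d\omega+o(1)\qquad(b\to1).
$$

The limit is (G1). Since $\mathfrak t$ is Hermitian, (G2) follows. ∎

**Reduction to $\gamma\ge0$.** Multiplication by $x^\gamma$ is unitary from the space $\mathcal H$ for $\gamma$ to the space $\mathcal H$ for $-\gamma$. It preserves $C_c^\infty$, so by (4) it intertwines the minimal, maximal and Friedrichs operators. If $|\gamma|<1$, it also maps one space $\mathcal A$ onto the other. It preserves both traces by (2), and therefore preserves $\mathfrak t$ by (G1).

So **from now on $\gamma\ge0$**. In particular $L\ge1$ on $C_c^\infty$, and Fact 1 applies.

For $\lambda$ in the resolvent set of $L_D$, the map $f\mapsto(L_D-\lambda)^{-1}(L-\lambda)f$ is a projection of $\mathcal D_{\max}$ onto $\mathcal D$ with kernel $\mathcal N_\lambda$. Thus

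$$
\mathcal D_{\max}=\mathcal D\dotplus\mathcal N_\lambda .\tag{5}
$$

This applies in particular to $\lambda=0$.

**Lemma 2.** Let $0\le\gamma<1$. If $f\in\mathcal A$ and $\tau^Df=0$, then $f\in\mathcal D$.

*Proof.* By (2), $f_1\in xC^\infty(\mathbb D)$. So $f$ is bounded and $E(f)<\infty$.

We use the standard logarithmic cutoff. Take a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put $\chi_n(x)=\chi(x^{1/n})$. Then $\chi_nf\in C_c^\infty$, $\chi_n\to1$ pointwise in the open disk, and

$$
\int_0^1x^{1+\gamma}\chi_n'(x)^2\,dx\le\int_0^1x\,\chi_n'(x)^2\,dx=\frac1n\int_0^1y\,\chi'(y)^2\,dy\longrightarrow0 .
$$

This bound and dominated convergence give $E(f-\chi_nf)\to0$. Hence $f\in V\cap\mathcal D_{\max}=\mathcal D$. ∎

## 3. The solutions of $Lu=0$

Regard radial functions as functions of $x$, and let primes denote $d/dx$. The equation $L(ve_m)=0$ reads

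$$
(pv')'=q_m\,x^\gamma v,\qquad p=(1-x)x^{\gamma+1},\qquad q_m=\frac14\Big(\frac{m^2}{1-x}+(1+\gamma)^2\Big).\tag{6}
$$

By (1), $L(\rho^je_m)=\big((j+1+\gamma)^2\rho^j-(j^2-m^2)\rho^{j-2}\big)e_m$. So a solution is

$$
v_m=\sum_{k\ge0}d_k\,\rho^{|m|+2k},\qquad d_0>0,\qquad \frac{d_{k+1}}{d_k}=\frac{(|m|+2k+1+\gamma)^2}{4(k+1)(k+1+|m|)}.\tag{7}
$$

The series converges for $\rho<1$, and $v_me_m$ is smooth in the open disk. All coefficients are positive, so **$v_m$ is a positive decreasing function of $x\in(0,1)$**.

Its flux $J_m=-pv_m'=\frac12\beta\,\partial_\rho v_m$ vanishes at $\rho=0$. By (6),

$$
J_m(x)=\int_x^1q_m(y)\,y^\gamma v_m(y)\,dy .
$$

So $J_m$ is positive and decreasing too. Consequently

$$
x^\gamma v_m(x)\ge x^\gamma\int_x^{2x}\frac{J_m}{p}\,dy\ge2^{-\gamma-1}J_m(2x)\qquad(0<x<\tfrac12).\tag{8}
$$

Every $f\in\mathcal N_0$ is an orthogonal sum in $\mathcal H$ of multiples of the functions $v_me_m$. Indeed, by Fact 2 the $m$-th angular Fourier coefficient $\hat f_m$ of $f$ is smooth for $0\le\rho<1$, and it solves (6). The Wronskian $W(\hat f_m,v_m)$ is constant and vanishes at $\rho=0$, so $\hat f_m$ is a multiple of $v_m$.

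**Proof of (A).** Let $\gamma\ge1$. By (8), $v_m^2x^\gamma$ is at least a positive multiple of $x^{-\gamma}$ near $x=0$. So no $v_me_m$ lies in $\mathcal H$, and $\mathcal N_0=0$. By (5), $L_{\max}=L_D$. Taking adjoints gives $L_{\min}=L_D$. ∎

**From now on $0\le\gamma<1$.** Equation (6) has a regular singular point at $x=0$ with exponents $0$ and $-\gamma$. By Fact 3, $v_me_m\in\mathcal A$.

Put $\kappa=\gamma$ if $\gamma>0$, and $\kappa=-1$ if $\gamma=0$. In the notation of Fact 3, $J_m(0+)=\kappa A(0)$, so this positive limit is finite. Choose $d_0$ so that

$$
J_m(0+)=\int_0^1q_m\,x^\gamma v_m\,dx=1,\tag{9}
$$

and put $u_m=\kappa v_me_m\in\mathcal A$. Then

$$
Lu_m=0,\qquad\tau^Du_m=e_m,\qquad\tau^Nu_m=-\mu_me_m,
$$

where the last equation defines real numbers $\mu_m=\mu_{-m}$.

**Proposition 3.** For all $m\in\mathbb Z$ we have $\mu_m>0$, and

$$
\|u_m\|^2\asymp\langle m\rangle^{2\gamma-2},\qquad\mu_m\asymp w_m .
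$$

*Proof.* We may assume $m\ge0$. Put $\delta=\delta_m=1/(2\langle m\rangle^2)\le\frac12$. Then $q_m\ge1/(8\delta)$ on $(0,1)$, and $q_m\le1/\delta$ on $(0,\delta]$.

*Step 1: a pointwise bound.* Let $\Phi(s)=1-\log s$ for $0<s\le1$, and $\Phi(s)=1/s$ for $s\ge1$. Fix $\varepsilon\in(0,\frac12)$ with $16\int_0^{2\varepsilon}\Phi\le\frac12$. We claim that

$$
x^\gamma v_m(x)\le16\,\Phi(x/\delta)\quad(0<x<1),\qquad\quad x^\gamma v_m(x)\ge\tfrac18\quad(0<x\le\varepsilon\delta).\tag{10}
$$

Since $v_m$ decreases, (9) gives

$$
1\ge\frac{v_m(x)}{8\delta}\int_0^xy^\gamma\,dy\ge\frac{x^{\gamma+1}v_m(x)}{16\,\delta}.
$$

This is the upper bound for $x\ge\delta$. On $(0,\delta]$ we have $-v_m'=J_m/p\le2x^{-\gamma-1}$. So for $x\le\delta$,

$$
v_m(x)\le16\,\delta^{-\gamma}+2\int_x^\delta y^{-\gamma-1}dy\le x^{-\gamma}\big(16+2\log(\delta/x)\big).
$$

This completes the upper bound. That bound in turn gives

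$$
1-J_m(2\varepsilon\delta)=\int_0^{2\varepsilon\delta}q_m\,x^\gamma v_m\,dx\le16\int_0^{2\varepsilon}\Phi(s)\,ds\le\tfrac12 .
$$

So $J_m\ge\frac12$ on $(0,2\varepsilon\delta]$, and (8) yields the lower bound.

*Step 2: the norm.* The integral $\int_0^\infty\Phi(s)^2s^{-\gamma}ds$ is finite. Thus (10) and the substitution $x=\delta s$ give

$$
\|u_m\|^2=\frac{\kappa^2}2\int_0^1(x^\gamma v_m)^2\,x^{-\gamma}dx\asymp\delta^{1-\gamma}\asymp\langle m\rangle^{2\gamma-2}.
$$

*Step 3: the increments of $\mu_m$.* Put $f=\kappa v_m$ and $g=\kappa v_{m+1}$. Their Wronskian vanishes at $\rho=0$. As $\rho\to1$,

$$
W(f,g)=W(f,\phi)\,\frac g\phi-W(g,\phi)\,\frac f\phi\longrightarrow\mu_{m+1}-\mu_m .
$$

The equations for $f$ and $g$ give $\partial_\rho W(f,g)=(2m+1)\rho^{-1}x^\gamma fg$. Hence

$$
\mu_{m+1}-\mu_m=\frac{\kappa^2(2m+1)}2\,I_m,\qquad I_m=\int_0^1v_mv_{m+1}\,\frac{x^\gamma\,dx}{1-x}.
$$

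Note that $\delta_{m+1}\asymp\delta$. The lower bound in (10), used on $(0,\varepsilon\delta_{m+1})$, gives $I_m\gtrsim\delta^{1-\gamma}$.

For the reverse inequality, split $I_m$ at $x=\delta$. On $(0,\delta)$ we have $1/(1-x)\le2$, so this part is $O(\delta^{1-\gamma})$ by Cauchy–Schwarz and Step 2. On $(\delta,1)$ we have $v_m\le16\,\delta^{-\gamma}$, while (9) for the index $m+1$ gives

$$
\int_0^1v_{m+1}\,\frac{x^\gamma\,dx}{1-x}\le\frac4{(m+1)^2}\lesssim\delta .
$$

Therefore $I_m\asymp\delta^{1-\gamma}$, and

$$
\mu_{m+1}-\mu_m\asymp\langle m\rangle^{2\gamma-1}.\tag{11}
$$

*Step 4: $\mu_0>0$.* Let $g=x^{-\gamma}e_0$ if $\gamma>0$, and $g=(\log x-c_0)e_0$ if $\gamma=0$. By (2), $\tau^Dg=e_0$ and $\tau^Ng=0$. So Lemma 1 gives $\mu_0=(u_0,Lg)$.

If $\gamma>0$, then $Lg=(1-\gamma)^2g$ by (4), and $\mu_0>0$ because $u_0$ and $g$ are positive. If $\gamma=0$, then (4) gives

$$
2\mu_0=\int_0^1v_0\,(c_0-4-\log x)\,dx\ge(c_0-3)\int_0^1v_0\,dx>0 .
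$$

Here we used Chebyshev's inequality $\int_0^1FG\ge\int_0^1F\int_0^1G$ for two decreasing functions $F,G$.

Summing (11) now gives

$$
\mu_m\asymp1+\sum_{0\le k<m}\langle k\rangle^{2\gamma-1}\asymp w_m .\qquad∎
$$

## 4. Proof of (B), (C) and (D)

### The Poisson operator

Define

$$
Ph=\sum_mh_mu_m,\qquad P^*F=\sum_m(F,u_m)\,e_m,\qquad Mh=\sum_m\mu_mh_me_m .
$$

By Section 3, the $u_m$ form an orthogonal basis of the closed subspace $\mathcal N_0\subset\mathcal H$. Proposition 3 therefore has three consequences.

- $P:H^{\gamma-1}\to\mathcal N_0$ is an isomorphism.
- $P^*:\mathcal H\to H^{1-\gamma}$ is bounded by Bessel's inequality, and $(F,Pk)=\langle P^*F,k\rangle$. It is onto, because it sends $\sum k_mu_m/\|u_m\|^2$ to $k$.
- $M:H_{(\gamma)}\to H_{(\gamma)}'$ is an isomorphism, and $\langle Mh,h\rangle\asymp\|h\|_{H_{(\gamma)}}^2$.

We also have continuous inclusions $H_{(\gamma)}\subset H^0\subset H^{\gamma-1}$ and $H^{1-\gamma}\subset H^0\subset H_{(\gamma)}'$.

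Since $V\cap\mathcal N_0=\mathcal D\cap\mathcal N_0=0$, each $f\in V+\mathcal N_0$ can be written uniquely as

$$
f=f^\circ+Ph,\qquad f^\circ\in V,\quad h\in H^{\gamma-1}.
$$

Write $g=g^\circ+Pk$ in the same way. We use three subspaces of $V+\mathcal N_0$:

$$
\begin{aligned}
\mathcal D_{\max}&=\mathcal D\dotplus PH^{\gamma-1},\\
X&:=V\dotplus PH_{(\gamma)},\\
Y&:=X\cap\mathcal D_{\max}=\mathcal D\dotplus PH_{(\gamma)}.
\end{aligned}\tag{12}
$$

Give $X$ the inner product

$$
(f,g)_X=\alpha(f^\circ,g^\circ)+\langle Mh,k\rangle ,
$$

and give $Y$ the squared norm $\|f\|_X^2+\|Lf\|^2$. Then $X$ is a Hilbert space continuously embedded in $\mathcal H$.

In each line of (12), the norm of $f$ is equivalent to the product norm of the pair $(f^\circ,h)$. For the first and third lines this follows from $Lf=Lf^\circ$ and $\|f^\circ\|^2\le\alpha(f^\circ,f^\circ)\le\|Lf^\circ\|^2$.

Define

$$
T_Df=h\quad(f\in V+\mathcal N_0),\qquad\quad T_Nf=P^*Lf-Mh\quad(f\in Y).
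$$

Then the following four maps are bounded and onto.

- $T_D:X\to H_{(\gamma)}$ and $T_D:\mathcal D_{\max}\to H^{\gamma-1}$ are coordinate projections in (12).
- $T_N:Y\to H_{(\gamma)}'$ is a difference of bounded maps. It is onto because $T_NPh=-Mh$.
- $T_N:\mathcal D\to H^{1-\gamma}$ equals $P^*L_D$, and $L_D:\mathcal D\to\mathcal H$ is an isomorphism.

For $f\in Y$ and $g\in X$, Fact 1 gives

$$
(Lf,g)=\alpha(f^\circ,g^\circ)+\langle P^*Lf,k\rangle=(f,g)_X+\langle T_Nf,T_Dg\rangle.\tag{13}
$$

### The maps $T_D,T_N$ extend $\tau^D,\tau^N$

Let $f\in\mathcal A$, and let $S_nf$ be the sum of its angular Fourier modes with $|m|\le n$. The operator $S_n$ is an integral of rotations against a smooth kernel. It therefore preserves $\mathcal A$ and commutes with $L$ and $\tau^D$. In particular $S_nf\to f$ in the graph norm.

Since $S_n\tau^Df$ is a trigonometric polynomial, $S_nf-PS_n\tau^Df$ lies in $\mathcal A$ and has zero Dirichlet trace. By Lemma 2 it lies in $\mathcal D$, so $T_DS_nf=S_n\tau^Df$. Letting $n\to\infty$ gives $T_Df=\tau^Df$. This function is smooth, so $f\in Y$.

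Next, Lemma 1 gives (G2) for the pair $f,u_m$, which reads

$$
(Lf,u_m)=(\tau^Nf)_m+\mu_m(\tau^Df)_m .
$$

This says exactly that $T_Nf=\tau^Nf$.

### Identification of the spaces, and uniqueness

Comparing (13) with Lemma 1 shows that $\mathfrak t=(\cdot,\cdot)_X$ on $\mathcal A$. So $\mathfrak t$ is positive definite. The space $\mathcal A$ contains $C_c^\infty$ and every $u_m$, so it is dense in $X$. Hence

$$
\widetilde H^1=X,\qquad W^2=Y .
$$

Polynomials in the Cartesian coordinates lie in $\mathcal A\cap\mathcal D$ by Lemma 2. By (1), $L_D$ maps the finite-dimensional space of polynomials of degree at most $n$ into itself. It is injective, so it maps this space onto itself.

Polynomials are dense in $\mathcal H$. Applying $L_D^{-1}$ shows that they are dense in $\mathcal D$. By (12), $\mathcal A$ is then dense in $W^2$ and in $\mathcal D_{\max}$. All four extensions are therefore unique, and we write $\tau^D,\tau^N$ for $T_D,T_N$.

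### Conclusion

**Part (B).** The mapping properties were proved above. Identity (13) is (G1), and (G2) follows because $\mathfrak t$ is Hermitian.

**Part (C).** The mapping properties were proved above, and the decomposition is (5). It remains to prove (G3). Let $\Omega(f,g)=(Lf,g)-(f,Lg)$, a skew-Hermitian form on $\mathcal D_{\max}$. For $u\in\mathcal D$ and $g=g^\circ+Pk\in\mathcal D_{\max}$, the symmetry of $L_D$ gives

$$
\Omega(u,g)=(Lu,Pk)=\langle\tau^Nu,\tau^Dg\rangle .
$$

Also $\Omega(f_\lambda,g_{\bar\lambda})=0$ and $\tau^Df_\lambda=\tau^Df$. Therefore

$$
\Omega(f,g)=\Omega(f_D,g)-\overline{\Omega(g_D,f_\lambda)}=\langle\tau^Nf_D,\tau^Dg\rangle-\langle\tau^Df,\tau^Ng_D\rangle .
$$

**Part (D).** A function $f=f^\circ+Ph\in W^2$ solves $Lf=\lambda f$ exactly when $(L_D-\lambda)f^\circ=\lambda Ph$. So the required operator is

$$
\Lambda(\lambda)h=\tau^N\big(\lambda(L_D-\lambda)^{-1}Ph+Ph\big).
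$$

By (12), the expression in parentheses defines a bounded map $H_{(\gamma)}\to W^2$. Hence $\Lambda(\lambda)$ is bounded by (B). This completes the proof of the theorem. ∎

## 5. Two remarks

**Boundary triples.** Identify the boundary spaces with $L^2(\mathbb S^1)$ by Fourier multipliers. The two triples of [MZ] then follow directly.

For real $\lambda$, the map $f\mapsto(\tau^Df,\tau^Nf_D)$ sends $\mathcal D_{\max}$ onto $H^{|\gamma|-1}\times H^{1-|\gamma|}$, because $f_\lambda$ and $f_D$ can be chosen independently. With (G3), this gives the ordinary boundary triple.

On $W^2$, the trace $\tau^D$ is onto and has kernel $\mathcal D$. By (2), the range of $(\tau^D,\tau^N)$ contains all pairs of smooth functions. With (G2), this gives the generalized boundary triple.

**An independent check.** The proof does not use this remark. Each Fourier mode of $L$ is a Jacobi operator, and the Weyl functions of such operators are known in closed form [GLPS].

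With $a=(|m|+1+\gamma)/2$, the series (7) is a multiple of $\rho^{|m|}\,{}_2F_1(a,a;|m|+1;\rho^2)$. Gauss's connection formulas [AS, 15.3.6 and 15.3.10] give

$$
\mu_m=\frac{2\,\Gamma(1-\gamma)}{\Gamma(\gamma)}\,\frac{\Gamma(a)^2}{\Gamma(a-\gamma)^2}\quad(0<\gamma<1),\qquad
\mu_m=2c_0+4\psi(a)-4\psi(1)\quad(\gamma=0),
$$

where $\psi=\Gamma'/\Gamma$. By Stirling's formula, these values agree with Proposition 3.

At $\gamma=0$ they give $\mathfrak t[u_0,u_0]=\mu_0=2(c_0-\log16)$. The assumption $c_0>3$ was used only to show $\mu_0>0$, so the optimal assumption is $c_0>\log16$.
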